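# The balancing stratification without good moduli spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ibáñez Núñez constructed a canonical stratification, and a canonical sequential filtration of every point, for normed stacks with a good moduli space. We extend the construction to all normed Θ-reductive stacks of finite type with affine diagonal, in any characteristic. No moduli space, reductivity of stabilisers or local quotient presentation is assumed. The result covers stacks with adequate moduli spaces, in particular GIT quotient stacks over $\mathbb Z$. The dimension of stabilisers, which governs the original construction, does not give a stratification in this generality. We replace it by their Hilbert–Samuel function.

## 1. Introduction

### Known results

Kempf [Ke] attached an optimal degeneration to a non-closed orbit. Hesselink [He] and, for stacks, Halpern-Leistner [HL] built stratifications from such degenerations. These are one-step constructions. Iterated refinements were given by Kirwan [Ki] for smooth complex projective varieties, and pointwise by Haiden–Katzarkov–Kontsevich–Pandit [HKKP] for modular lattices.

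The most general result I know is due to Ibáñez Núñez [IN, Theorems 1.3.1 and 3.5.2, Proposition 3.5.6]. Every normed noetherian stack with affine diagonal **and a good moduli space** has a canonical *balancing stratification*. It is compatible with closed immersions and base change, and it gives each point an *iterated balanced filtration*. Lam [La] has since proved the conjecture of [IN] that, over $\mathbb C$, this filtration governs the Kempf–Ness flow.

Outside characteristic zero, good moduli spaces are rare. They force the identity components of stabilisers of closed points to be of multiplicative type, which excludes even $BGL_2$. The local structure theorem used in [IN] is not available for adequate moduli spaces (see the discussion in [WZ]). We remove the moduli space hypothesis altogether.

### Statement

Let $\Theta=[\mathbb A^1/\mathbb G_m]$. A *filtration* of a geometric point $x$ of a stack $\mathcal X$ is a map $f:\Theta_k\to\mathcal X$ with an isomorphism $f(1)\cong x$. Its limit $f(0)$ is a *degeneration* of $x$. A point is *Θ-closed* if it is isomorphic to all its degenerations.

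The stack is *Θ-reductive* [HL, AHH] if, for every discrete valuation ring $R$ with fraction field $K$ and every $x\in\mathcal X(R)$, each filtration of $x_K$ extends uniquely to a filtration of $x$.

Fix a noetherian algebraic space $S$. Call $\mathcal X$ **admissible** if it is of finite type with affine diagonal over $S$, is Θ-reductive, and is given a norm $q$ on graded points.

The **type** of a geometric point $x$ is the Hilbert–Samuel function of its stabiliser:
$$h_x(n)=\dim_k\mathcal O_{\operatorname{Aut}(x),e}/\mathfrak m_e^{n+1}.$$
We order types first by degree of growth, which is $\dim\operatorname{Aut}(x)$, and then lexicographically. A **label** is a sequence $((h_0,c_0),\dots,(h_n,c_n))$, where the $h_i$ are types, $c_i\in\mathbb Q_{>0}$ for $i<n$, and $c_n=\infty$. Labels are ordered lexicographically. We write $\operatorname{Filt}_{\mathbb Q^\infty}(\mathcal X)$ for the stack of sequential filtrations [IN, §3.2].

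**Theorem A.** *Every admissible stack $\mathcal X$ has canonical locally closed substacks $\mathcal S_\alpha\subset\operatorname{Filt}_{\mathbb Q^\infty}(\mathcal X)$, indexed by labels, with the following properties.*

1. *Finitely many are nonempty, and their images partition $|\mathcal X|$. The union $\mathcal X_{\le\alpha}$ of the images with label at most $\alpha$ is open, and $\mathcal S_\alpha\to\mathcal X_{\le\alpha}$ is finite and radicial. Thus every point over a perfect field has a canonical sequential filtration.*
2. *Let $S'$ be noetherian, and let $\mathcal X'\to\mathcal X\times_SS'$ be an immersion whose image is stable under degeneration, for example a closed immersion. Then $\mathcal S_\alpha(\mathcal X')=\mathcal S_\alpha(\mathcal X)\times_{\mathcal X}\mathcal X'$ as stacks.*
3. *Every geometric point $x$ has a unique Θ-closed degeneration $y$. The label and sequential filtration of $x$ are computed by the algorithm below, which stops at a stage $n\le\operatorname{rank}\operatorname{Aut}(y)$.*
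4. *There is an integer $N\ge1$ such that, over $\mathbb Z[1/N]$, all the maps $\mathcal S_\alpha\to\mathcal X_{\le\alpha}$ are closed immersions. There the $\mathcal S_\alpha$ form a sequential stratification in the sense of [IN].*
5. *If $\mathcal X$ satisfies the hypotheses of [IN], one can take $N=1$. Every point then receives its iterated balanced filtration, and its label in [IN] is obtained by replacing each $h_i$ by its degree. In characteristic zero the two stratifications coincide as substacks.*

**The algorithm.** Start with $\mathcal X_0=\mathcal X\times_S\operatorname{Spec}k$ and $x_0=x$. Given $(\mathcal X_i,x_i)$, let $y_i$ be the Θ-closed degeneration of $x_i$. Let $H_i$ be its stabiliser and $h_i$ its type. If $x_i\cong y_i$, put $c_i=\infty$ and stop.

Otherwise, let $f_i$ be the unique rational filtration of $x_i$ of least norm that has limit $y_i$ and order of contact at least $1$ with $BH_i\subset\mathcal X_i$. It gives a rational cocharacter $\lambda_i$ of $H_i$. Its leading term $v_i\ne0$ lies in the space $V_i$ of vectors of $\lambda_i$-weight $1$ normal to $BH_i$. (Contact and leading terms are defined in §§2–3.) Put
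$$c_i=1/q(\lambda_i),\qquad L_i=Z_{H_i}(\lambda_i),\qquad \mathcal X_{i+1}=[\mathbb P(V_i)^{ss}/L_i],\qquad x_{i+1}=[v_i].$$
Here $[v]$ is semistable if, for every cocharacter $\mu$ of $L_i$, the least $\mu$-weight occurring in $v$ is at most $c_i(\lambda_i,\mu)$. The sequential filtration of $x$ is $(f_0,f_1,\dots)$, transported along the maps $\mathcal X_{i+1}\to\operatorname{Grad}_{\mathbb Q}(\mathcal X_i)$.

**Corollary B.** *Theorem A applies to every normed stack of finite type with affine diagonal over $S$ that has an adequate moduli space over $S$. In this case $y$ is the closed (polystable) point in the closure of $x$ in its geometric fibre over the moduli space.*

This covers GIT quotient stacks $[Y^{ss}/G]$ for split reductive $G$ over any noetherian ring [Al, §9]. Theorem A is also new in characteristic zero. For example, it applies to $[Y/(G\times U)]$ with $Y$ affine, $G$ reductive and $U$ unipotent. Such a stack has no good moduli space if $U\neq1$ and the action has a fixed point.

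Section 8 shows that types cannot be replaced by dimensions, that "radicial" cannot be improved in general, and that Θ-reductivity cannot simply be dropped.

The shape of the recursion comes from [IN]. Sections 2 and 3 develop the ideas of Kempf, Halpern-Leistner and Ramanan–Ramanathan [RR] in the form we need. The main new ingredient is in §4: a substitute for the maximal stabiliser locus of Edidin–Rydh [ER], modelled on Hironaka's normal flatness.

## 2. Filtrations in a torus chart

From now on $k$ is algebraically closed, points are geometric, and $\mathcal X$ is admissible unless stated otherwise. Disjoint unions of admissible stacks are treated one component at a time.

A norm is a locally constant function on the stack of graded points that is a positive definite rational quadratic form on the cocharacters of each torus in a stabiliser. We write $(\lambda,\mu)$ for its inner product. A *linear form* is defined similarly, with "linear" in place of "quadratic". Both are evaluated on a filtration $f$ through its associated graded point $\operatorname{gr}f$.

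We use the following facts. The first four are recalled in [IN, §§2.2, 3.2].

**(F1)** The stacks $\operatorname{Grad}(\mathcal X)$ and $\operatorname{Filt}(\mathcal X)$ are locally of finite type with affine diagonal over $S$. The map $\operatorname{ev}_1:\operatorname{Filt}(\mathcal X)\to\mathcal X$ is representable and separated. Both stacks commute with base change in $S$ and with closed immersions. The stack $\operatorname{Filt}_{\mathbb Q}$ is the union of open and closed copies $\frac1m\operatorname{Filt}$, and likewise for $\operatorname{Grad}_{\mathbb Q}$.

**(F2)** The stack $\operatorname{Filt}_{\mathbb Q^\infty}(\mathcal X)$ is representable and separated over $\mathcal X$, and equals
$$\operatorname{Filt}_{\mathbb Q}(\mathcal X)\times_{\operatorname{Grad}_{\mathbb Q}(\mathcal X)}\operatorname{Filt}_{\mathbb Q^\infty}(\operatorname{Grad}_{\mathbb Q}(\mathcal X)).$$

**(F3)** For a smooth affine $k$-group $G$, we have $\operatorname{Grad}([Y/G])=\coprod[Y^\lambda/Z_G(\lambda)]$ and $\operatorname{Filt}([Y/G])=\coprod[Y^{\lambda,+}/P(\lambda)]$. The unions run over conjugacy classes of cocharacters, and $Y^\lambda$, $Y^{\lambda,+}$ are the fixed locus and the attractor.

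**(F4)** A proper schematic morphism induces a bijection on the filtrations of a point, and a proper morphism on $\operatorname{Grad}$.

**(F5)** [HL, Lemma 4.4.6] For any stack $\mathcal X$ of finite type with affine diagonal over $S$, there are an affine scheme $W$, a split torus $T$ acting on it, and a smooth surjective representable map $p:[W/T]\to\mathcal X$ such that $\operatorname{Filt}(p)$ is surjective.

Applying (F5) to split filtrations shows that $\operatorname{Grad}(p)$ is surjective too. Fix such a chart. If $w\in W(k)$, $\lambda$ is a rational cocharacter of $T$, and $w_\lambda=\lim_{t\to0}\lambda(t)w$ exists, we write $(w,\lambda)$ for the induced rational filtration of $p(w)$.

**Lemma 2.1.** *Let $\phi:(B\mathbb G_m^a\times\Theta^b)_k\to\mathcal X$ be a morphism. Its restriction to the closed substack $B\mathbb G_m^{a+b}$ lifts to $[W/T]$, and every such lift extends to a lift of $\phi$.*

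*Proof.* After base change to $k$, the map $p$ is representable, its source is cohomologically affine, and its target has affine diagonal. So it is affine. Its pullback to $\mathbb A^b$ is a smooth affine map $E\to\mathbb A^b$, equivariant for $D=\mathbb G_m^{a+b}$. Lifts of $\phi$ are equivariant sections.

By surjectivity of $\operatorname{Grad}(p)$, every cocharacter of $D$ fixes a point of the fibre $E_0$. A generic cocharacter has the same fixed points as $D$, which proves the first claim.

By smoothness and linear reductivity of $D$, a fixed point extends to compatible equivariant sections over the infinitesimal neighbourhoods of $0$. The resulting map $\mathcal O(E)\to k[[t_1,\dots,t_b]]$ preserves degrees, so it lands in the polynomial ring. ∎

**Lemma 2.2.**

(a) *Any two rational filtrations of $x$ can be written as $(w,\lambda)$ and $(w,\lambda')$, with the same lift $w$ of $x$.*

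(b) *Let $f$ be a rational filtration of $x$, and let $g$ be a filtration of $\operatorname{gr}f$ in $\operatorname{Grad}_{\mathbb Q}(\mathcal X)$. Then one can write $f=(w,\lambda)$ and $g=(w_\lambda,\mu)$. For small rational $\epsilon>0$, the pair $(w,\lambda+\epsilon\mu)$ is a filtration of $x$ with limit $(w_\lambda)_\mu$.*

(c) *Let $(y,\lambda)$ be a graded point and $g$ a filtration of $y$. There is a filtration $g'$ of $(y,\lambda)$ whose underlying filtration lies in the connected component of $\operatorname{Filt}(\mathcal X)$ containing $g$, and whose limit is a degeneration of the limit of $g$.*

*Proof.* By scaling, assume that all filtrations are integral. Let $f,f'$ be filtrations of $x$. Pull $\operatorname{ev}_1$ back along $\mathbb A^1\to\Theta\xrightarrow{f}\mathcal X$. Then $f'$ is an equivariant section over $\mathbb G_m$. It extends over $0$ by Θ-reductivity, and the extension is equivariant by separatedness. We obtain $F:\Theta^2\to\mathcal X$ restricting to $f$ on $\Theta\times1$ and to $f'$ on $1\times\Theta$. Lifting $F$ by Lemma 2.1 proves (a).

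For (c), take $f$ to be the split filtration of $(y,\lambda)$ and $f'=g$. Let $g'$ be the restriction of $F$ to $B\mathbb G_m\times\Theta$.

For (b), lift $g:B\mathbb G_m\times\Theta\to\mathcal X$. This gives a lift of $\operatorname{gr}f$, which we extend to a lift of $f$. If a homogeneous function of weight $\chi$ is nonzero at $w$, then either $\langle\lambda,\chi\rangle>0$, or $\langle\lambda,\chi\rangle=0$ and $\langle\mu,\chi\rangle\ge0$. Applying this to finitely many generators of $\mathcal O(W)$ over its invariants gives the last assertion. ∎

Let $\mathcal P\subset\mathcal X$ be a closed substack with ideal $\mathcal I$. The **contact** $m_{\mathcal P}(f)\in\mathbb N\cup\{\infty\}$ of a filtration is defined by $f^{-1}\mathcal I\cdot\mathcal O=(t^{m_{\mathcal P}(f)})$. It extends to rational filtrations by homogeneity.

Choose finitely many homogeneous generators $a_i$ of $\mathcal O(W)$ over its invariants, with $a_i(\tau w)=\chi_i(\tau)a_i(w)$. Arrange that a subfamily $(a_j)_{j\in J}$ generates the pullback of $\mathcal I$. Then
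$$m_{\mathcal P}(w,\lambda)=\min\{\langle\lambda,\chi_j\rangle: j\in J,\ a_j(w)\ne0\}.\tag{1}$$

The *pattern* of $(w,\lambda)$ consists of the set $\{i:a_i(w)\neq0\}$, the signs of the numbers $\langle\lambda,\chi_i\rangle$, and the connected component of $W^\lambda$ containing $w_\lambda$. Both $W^\lambda$ and $w_\lambda$ depend on $\lambda$ only through the signs. So there are finitely many patterns, and the pairs with pattern $\pi$ form a product $W_\pi\times C_\pi^\circ$. Here $W_\pi\subset W$ is locally closed, and the closure $C_\pi$ of $C^\circ_\pi$ is a rational polyhedral cone.

**Lemma 2.3.** *On $W_\pi\times C_\pi$ the limit $w_\lambda$ exists. The contact, the norm and the value of any given linear form depend only on $\lambda$. The norm is given by a positive definite rational quadratic form $q_\pi$. For each $r$, the substack $\{q\le r\}\subset\operatorname{Filt}(\mathcal X)$ is proper over $\mathcal X$.*

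*Proof.* Take $\lambda\in C_\pi$ and $\lambda'\in C^\circ_\pi$. The limit $w_\lambda$ exists by the sign conditions. It flows under $\lambda'$ to $w_{\lambda'}$ through $\lambda$-fixed points. So norms and linear forms can be evaluated at $w_{\lambda'}$. This point lies in a prescribed connected scheme fixed by the span of $C_\pi$. Local constancy, representability of $p$ and (1) give the first assertions.

Each $C_\pi$ has finitely many integral points with $q_\pi\le r$. Hence $\{q\le r\}$ is quasi-compact, and it is proper by the valuative criterion. ∎

**Lemma 2.4.** *Each point $x$ has a unique Θ-closed degeneration $y$. It is a degeneration of every degeneration of $x$.*

*Proof.* A degeneration to a non-isomorphic point strictly increases the dimension of the stabiliser. Choose a degeneration $y$ of $x$ with stabiliser of maximal dimension. If $y$ degenerates to $z$, then by Lemma 2.2(c) and (b), $x$ degenerates to a degeneration of $z$. Maximality forces $z\cong y$, so $y$ is Θ-closed.

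By Lemma 2.2(a), any two degenerations $p(w_\lambda)$ and $p(w_{\lambda'})$ of $x$ have the common degeneration $p(w_{\lambda+\lambda'})$. This proves the rest. ∎

For a linear form $\ell$, call a point *semistable* if $\ell(f)\le0$ for all its filtrations $f$. Versions of the next lemma appear in [HL, AHH].

**Lemma 2.5.** *The following stacks are admissible:*

(a) *a stack affine and of finite type over $\mathcal X$;*

(b) *a connected component of $\operatorname{Grad}_{\mathbb Q}(\mathcal X)$;*

(c) *the semistable locus $\mathcal X^{ss}$ of a linear form, which is open.*

*Proof.* (a) Sections of affine morphisms extend across the closed point of $\Theta_R$, because $\Theta_R$ is regular and this point has codimension two.

(b) Components are quasi-compact by Lemma 2.3, since $\operatorname{gr}$ is surjective. The filtrations of a graded $R$-point are the $\mathbb G_m$-fixed filtrations of the underlying point. By separatedness, a filtration that is fixed over $K$ is fixed over $R$.

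(c) By Lemma 2.3 there is an $r$ such that every unstable point has an integral filtration with $\ell>0$ and $q\le r$. These filtrations form a proper stack over $\mathcal X$, so $\mathcal X^{ss}$ is open.

Let $x\in\mathcal X^{ss}(R)$, and let $f_K$ be a filtration of $x_K$ in $\mathcal X^{ss}$. Its limit is semistable. Testing the limit against its grading and the opposite grading gives $\ell(f_K)=0$. Extend $f_K$ over $R$ in $\mathcal X$, and let $f$ be the geometric special fibre, so that $\ell(f)=0$.

Suppose that the limit of $f$ has a filtration $g$ with $\ell(g)>0$. Lemma 2.2(c) and (b) then give a filtration of $f(1)$ on which $\ell=\epsilon\,\ell(g)>0$. This is a contradiction, so the extension lies in $\mathcal X^{ss}$. ∎

## 3. One step of the construction

Fix a closed substack $\mathcal P\subset\mathcal X$ with ideal $\mathcal I$. A rational filtration of $x\notin\mathcal P$ is **optimal** if it has least norm among those with $m_{\mathcal P}\ge1$.

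For $c\in\mathbb Q_{>0}$, let $\mathcal F_c\subset\operatorname{Filt}_{\mathbb Q}(\mathcal X)$ consist of the families $f/m$, with $f:\Theta_B\to\mathcal X$, such that
$$q(f/m)=1/c\qquad\text{and}\qquad f^{-1}\mathcal I\cdot\mathcal O\subset(t^m).$$
Write $f^{-1}\mathcal I\cdot\mathcal O=\bigoplus\mathfrak b_nt^n$, with increasing ideals $\mathfrak b_n\subset\mathcal O_B$. The second condition says $\mathfrak b_{m-1}=0$, and it is unchanged if we replace $(f,m)$ by $(rf,rm)$. So $\mathcal F_c$ is a closed substack.

**Proposition 3.1.** *If $x\notin\mathcal P$ has a degeneration in $\mathcal P$, it has a unique optimal filtration $f$, and $m_{\mathcal P}(f)=1$. Put $c(x)=1/q(f)$ for such $x$, put $c(x)=\infty$ on $\mathcal P$, and put $c(x)=0$ elsewhere.*

*This function on $|\mathcal X|$ is upper semicontinuous and takes finitely many values. For the open substack $\mathcal X_c=\{x:c(x)\le c\}$, the map*
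$$\mathcal K_c:=\mathcal F_c\times_{\mathcal X}\mathcal X_c\longrightarrow\mathcal X_c$$
*is finite and radicial, with image $\{x:c(x)=c\}$.*

*Proof.* By (1), the condition $m_{\mathcal P}\ge1$ cuts out a rational polyhedron in each $C_\pi$. When it is nonempty, $q_\pi$ attains its minimum there at a rational point $\lambda_\pi$. Indeed, the minimiser is the orthogonal projection of $0$ to the affine span of a face.

Minimising over the patterns for which $W_\pi$ contains a lift of $x$ gives an optimal filtration. It also shows that $c(x)$ depends only on the point of $|\mathcal X|$ and takes finitely many values. The contact is $1$ by scaling.

Write two optimal filtrations as $(w,\lambda)$ and $(w,\lambda')$. By (1), $(w,(\lambda+\lambda')/2)$ has contact at least $1$. All three norms are computed by the positive definite form at $w_{\lambda+\lambda'}$. Strict convexity gives $\lambda=\lambda'$.

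Let $M$ be a common denominator of the $\lambda_\pi$. By Lemma 2.3, each $\mathcal F_{c'}\cap\frac1M\operatorname{Filt}(\mathcal X)$ is proper over $\mathcal X$. The set $\{c(x)\ge c\}$ is the union of $|\mathcal P|$ and the images of finitely many of these, with $c'\ge c$. Hence it is closed.

The points of $\mathcal K_c$ are exactly the optimal filtrations of norm $1/c$. Thus $\mathcal K_c$ lies in $\frac1M\operatorname{Filt}(\mathcal X)$, is proper over $\mathcal X_c$, and has at most one point in each geometric fibre. ∎

### Leading terms

Let $\mathcal G_c=\{q=1/c\}\subset\operatorname{Grad}_{\mathbb Q}(\mathcal P)$. The pullback of $\mathcal I/\mathcal I^2$ to $\mathcal G_c$ is $\mathbb Q$-graded. Let $\mathcal E$ be its summand of weight $-1$, and put $\mathcal N=\operatorname{Spec}\operatorname{Sym}\mathcal E$. The fibre of $\mathcal N$ over $(y,\lambda)$ is the part of $(y^*\mathcal I)^\vee$ of $\lambda$-weight $1$.

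For a family $f/m$ in $\mathcal F_c$, restrict $f^*\mathcal I\to(t^m)$ to $t=0$. This gives a section $v$ of $\mathcal N$ over $\operatorname{gr}(f/m)$, called the **leading term**. It is nonzero exactly where the contact equals $1$. We obtain a morphism
$$\rho:\mathcal K_c\to\mathbb P(\mathcal N)=[(\mathcal N\smallsetminus0)/\mathbb G_m].$$

Let $v\in\mathcal N_{(y,\lambda)}$, and let $g$ be a filtration of $(y,\lambda)$ with associated cocharacter $\mu$. Pull $\mathcal N$ back to $\mathbb A^1$ along $g$. Over $\mathbb G_m$ there is an invariant section $v(t)$ with $v(1)=v$. Let $\operatorname{ord}_gv$ be the supremum of the integers $a$ for which $t^{-a}v(t)$ extends over $0$. Call $v$ *semistable* if
$$\operatorname{ord}_gv\le c\,(\lambda,\mu)\quad\text{for all }g.\tag{2}$$

The filtrations of $v$ in $[\mathcal N/\mathbb G_m]$ are the pairs $(g,a)$ with $a\le\operatorname{ord}_gv$. So (2) is semistability for the linear form $a-c(\lambda,\mu)$, and it forces $v\ne0$. The stack $[\mathcal N/\mathbb G_m]$ is affine over $\mathcal G_c\times B\mathbb G_m$, whose components are admissible with the norm $q+a^2$. By Lemma 2.5, condition (2) defines an open substack
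$$\mathcal Z_c\subset\mathbb P(\mathcal N)$$
which is a disjoint union of admissible stacks. It is representable over $\mathcal X$, and we give it the norm pulled back from $\mathcal X$.

**Proposition 3.2.** *A rational filtration $f$ with $m_{\mathcal P}(f)=1$ and $q(f)=1/c$ is optimal if and only if its leading term $v$ is semistable. In particular $\rho$ factors through $\mathcal Z_c$.*

*Proof.* Suppose $f=(w,\lambda)$ and $g=(w_\lambda,\mu)$. The $a_j$ with $j\in J$ and $\langle\lambda,\chi_j\rangle=1$ generate the pullback of $\mathcal E$, and $v$ takes the value $a_j(w)$ on $a_j$. Hence
$$\operatorname{ord}_gv=\min\{\langle\mu,\chi_j\rangle:j\in J,\ a_j(w)\neq0,\ \langle\lambda,\chi_j\rangle=1\}.\tag{3}$$

Assume that $f$ is optimal. By Lemma 2.2(b), any $g$ can be put in this form. For small $\epsilon>0$, the filtration $(w,\lambda+\epsilon\mu)$ has contact $1+\epsilon\operatorname{ord}_gv$. After rescaling to contact $1$, its norm is
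$$\frac1c\Big(1+2\epsilon\big(c(\lambda,\mu)-\operatorname{ord}_gv\big)+O(\epsilon^2)\Big).$$
Optimality gives (2).

Conversely, assume (2), and let $f'$ be a rational filtration of the same point with contact at least $1$. Write $f=(w,\lambda)$ and $f'=(w,\lambda')$, and take $g=(w_\lambda,\lambda')$. By (1) and (3), $\operatorname{ord}_gv\ge1$. So $q(\lambda)=1/c\le(\lambda,\lambda')$, and Cauchy–Schwarz gives $q(\lambda)\le q(\lambda')$. ∎

**Proposition 3.3.** *Consider a $k$-point of $\mathcal K_c$ whose limit $y$ is closed in $\mathcal X\times_S\operatorname{Spec}k$, and put $H=\operatorname{Aut}(y)$. If $\operatorname{char}k=0$ or $H^\circ$ is commutative, then $\mathcal K_c\to\mathcal X$ is unramified at this point.*

*Proof.* We may take $S=\operatorname{Spec}k$. Write the point as $f/m$, with cocharacter $\lambda$ and leading term $v\in V:=(y^*\mathcal I)^\vee$.

*The linear case.* Consider the pair $([V/H],[0/H])$ and its filtration $(v,\lambda)$. Its leading term is $v$. Condition (2) is unchanged, because $y$ is closed. So $(v,\lambda)$ is optimal.

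Embed $H\subset G=GL_n$ and write $[V/H]=[(G\times^HV)/G]$. By (F3), a first-order deformation of $(v,\lambda)$ as a filtration of $v$ is given by an element $\xi\in\mathfrak g$ with negative $\lambda$-weights such that $(1+\epsilon\xi)v$ has a limit under $\lambda$. Projecting to $G/H$ shows that $\xi\in\mathfrak h$.

The deformed filtration is then $\lambda(t)(v+\epsilon\xi v)$. The vector $\xi v$ has weights less than $1$, so the deformation lies in $\mathcal F_c$ only if $\xi v=0$.

If $H^\circ$ is commutative, then $\mathfrak h$ has no negative weights. In characteristic zero, $\operatorname{Stab}_H(v)$ is reduced and fixes the optimal filtration, so it lies in $P(\lambda)$. In both cases $\xi=0$. Thus $\mathcal F_c$ is unramified over $[V/H]$ at $(v,\lambda)$.

*Deformation to the normal cone.* Let $\mathcal D=\operatorname{Spec}_{\mathcal X}\mathcal O[s,s^{-1}\mathcal I]$, and let $\mathcal Q\subset\mathcal D$ be cut out by $s^{-1}\mathcal I$. Consider
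$$\mathbb A^1\times\Theta\to\mathcal X\times\mathbb A^1,\qquad(u,t)\mapsto(f(ut),\,s=u^m).$$
This pulls $\mathcal I$ back to $(u^mt^m)$. So it lifts to $\mathcal D$, and the ideal of $\mathcal Q$ pulls back to $(t^m)$. We obtain a curve $\mathbb A^1\to\mathcal F_c(\mathcal D,\mathcal Q)$.

For $u\ne0$ its value is isomorphic to $f/m$ in the fibre $\{s=u^m\}$, which is a copy of $(\mathcal X,\mathcal P)$. For $u=0$ its value is $(v,\lambda)$ in the part of $\mathcal D$ over $BH\times\{0\}$. That part is closed in both $\mathcal D$ and $[V/H]$, and $\mathcal Q$ restricts to the origin on it.

By (F1), restricting to a closed substack containing a point does not change the fibre of $\mathcal F_c$ over that point. So $\mathcal F_c(\mathcal D,\mathcal Q)\to\mathcal D$ is unramified at $u=0$. It is therefore unramified at some $u\neq0$, which proves the claim. ∎

## 4. Hilbert–Samuel centres

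Write the inertia of $\mathcal X$ as $\operatorname{Spec}_{\mathcal X}\mathcal A$, with augmentation ideal $\mathfrak a$. The coherent sheaves $\mathcal A_n=\mathcal A/\mathfrak a^{n+1}$ commute with pullback, and $h_x(n)$ is the dimension of the fibre of $\mathcal A_n$ at $x$.

**Lemma 4.1.** *The type takes finitely many values on $|\mathcal X|$ and is upper semicontinuous.*

*Proof.* Pull the inertia back to an integral noetherian affine scheme, and apply generic freeness to the finitely generated algebra $\bigoplus\mathfrak a^n/\mathfrak a^{n+1}$. On a dense open set all the $\mathcal A_n$ are locally free, so the type is constant there. Noetherian induction on an atlas gives finiteness.

Our order refines the pointwise order of functions. Hence $\{h_x\ge h\}$ is the union of the closed sets $\{x:h_x(n)\ge h'(n)\text{ for all }n\}$, over the finitely many types $h'\ge h$ that occur. ∎

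Let $\mathcal X^{\le h}$ be the set of points whose Θ-closed degeneration has type at most $h$. By Lemmas 2.4 and 4.1, it is stable under degeneration and consists of the points with no degeneration in the closed set $\{h_x>h\}$. By Proposition 3.1 it is open. It is therefore admissible.

Define a closed substack $\mathcal P_h\subset\mathcal X^{\le h}$ by the ideal
$$\sum_n\operatorname{Fitt}_{h(n)-1}(\mathcal A_n).$$
Its points satisfy $h_x(n)\ge h(n)$ for all $n$, and also $h_x\le h$. So they are exactly the points of $\mathcal X^{\le h}$ of type $h$. It follows that each $\mathcal A_n$ is locally free of rank $h(n)$ on $\mathcal P_h$.

The next lemma takes the place of the slice theorem.

**Lemma 4.2.** *If $S=\operatorname{Spec}k$, then $\mathcal P=\mathcal P_h$ has the following property.*

(∗) *For every coherent ideal $\mathcal J\subset\mathcal O_{\mathcal P}$ and every $y\in\mathcal P(k)$, all cocharacters of $\operatorname{Aut}(y)$ act trivially on $y^*\mathcal J$.*

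*Proof.* Let $b:B\to\mathcal P$ be a smooth atlas, and let $E\subset\operatorname{Aut}(b)$ be a closed subscheme flat over $B$. The composite $e:E\to B\to\mathcal P$ is flat, so $e^*\mathcal J\to\mathcal O_E$ is injective. The tautological automorphism of $e$ acts compatibly on both sheaves, and it acts trivially on $\mathcal O_E$. Hence it acts trivially on $e^*\mathcal J$. Restricting to a lift of $y$, we find that the fibre $E_y\subset\operatorname{Aut}(y)$ acts trivially on $y^*\mathcal J$.

Since $\mathcal A_n$ is locally free, we may take for $E$ any infinitesimal neighbourhood of the identity section. So the formal group of $\operatorname{Aut}(y)$ acts trivially on $y^*\mathcal J$. A representation of $\mathbb G_m$ that is trivial on its formal group is trivial. ∎

**Proposition 4.3.** *Let $S=\operatorname{Spec}k$. Let $\mathcal P\subset\mathcal X$ be a closed substack satisfying (∗), all of whose points have stabiliser of the maximal dimension occurring in $\mathcal X$. Suppose that $x\notin\mathcal P$ degenerates to $y\in\mathcal P$.*

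*Then the filtration $f_0$ of the algorithm is well defined, and it is the optimal filtration of $x$ relative to $\mathcal P$. Moreover, there is a closed immersion $\mathcal X_1\to\mathcal Z_{c_0}$ over $\operatorname{Grad}_{\mathbb Q}(\mathcal X)$ sending $x_1$ to $\rho(f_0)$.*

*Proof.* The $k$-points of $\mathcal P$ are closed. So $y$ is the Θ-closed degeneration of $x$, and it is the only degeneration of $x$ in $\mathcal P$. Let $H=\operatorname{Aut}(y)$, and let $\mathcal J\supset\mathcal I$ be the ideal of the reduced closed substack $BH$. There is an exact sequence of $H$-modules
$$y^*\mathcal I\to y^*\mathcal J\to y^*(\mathcal J/\mathcal I)\to0.$$
By (∗), the first map is surjective in every nonzero weight of every cocharacter.

Let $f$ be an integral filtration of $x$ with limit $y$ and contact $m$ with $BH$. Then $0<m<\infty$. The induced map $y^*\mathcal J\to(t^m)/(t^{m+1})$ is nonzero, and its target has nonzero weight. It therefore remains nonzero on $y^*\mathcal I$. Since $\mathcal I\subset\mathcal J$, this gives $m_{\mathcal P}(f)=m$. Thus contact with $\mathcal P$ equals contact with $BH$, and the two optimisation problems coincide.

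Dualising the surjection gives an $L_0$-equivariant injection $V_0\hookrightarrow\mathcal N_{(y,\lambda_0)}$ that matches the leading terms.

By (F3) and (F4), $\operatorname{Grad}(BH_{\rm red})\to\operatorname{Grad}(BH)$ is a proper bijection with discrete source. So $BL_0\to\mathcal G_{c_0}$ is a closed immersion, and hence so is $[\mathbb P(V_0)/L_0]\to\mathbb P(\mathcal N)$.

The same two facts, applied to $B(L_0)_{\rm red}\to BL_0$, show that every filtration in $BL_0$ comes from a cocharacter $\mu$. For such a filtration, $\operatorname{ord}_gv$ is the least $\mu$-weight in $v$. So (2) is the semistability condition of the algorithm. ∎

## 5. Proof of Theorem A, parts 1–4

Apply §3 to the pair $(\mathcal X^{\le h},\mathcal P_h)$, and call the result $\rho:\mathcal K_{h,c}\to\mathcal Z_{h,c}$. For all admissible stacks at once, define by induction on the length of the label
$$\mathcal S_{(h,\infty)}(\mathcal X)=\mathcal P_h,\qquad
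\mathcal S_{((h,c),\beta)}(\mathcal X)=\mathcal K_{h,c}\times_{\mathcal Z_{h,c}}\mathcal S_\beta(\mathcal Z_{h,c}).\tag{4}$$
The first stack maps to $\operatorname{Filt}_{\mathbb Q^\infty}(\mathcal X)$ by the trivial filtration. The second maps to it by (F2), using $\mathcal Z_{h,c}\to\operatorname{Grad}_{\mathbb Q}(\mathcal X)$. These definitions involve neither the chart nor the base $S$.

**Part 2.** If a family of filtrations has $f(1)$ in $\mathcal X'$, all its points lie in $|\mathcal X'|$, by stability under degeneration. It then factors through $\mathcal X'$, by (F1). So the stacks of filtrations and graded points of $\mathcal X'$ are pulled back from $\mathcal X$, and $\mathcal X'$ is admissible.

The inertia is pulled back as well. Hence so are $\mathcal X^{\le h}$, $\mathcal P_h$ and $\mathcal K_{h,c}$. The pullback of the ideal of $\mathcal P_h$ surjects onto the ideal of $\mathcal P'_h$. This gives a closed immersion
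$$\mathcal Z'_{h,c}\to\mathcal Z_{h,c}\times_{\mathcal X}\mathcal X'$$
compatible with leading terms. In particular $\mathcal Z'_{h,c}\to\mathcal Z_{h,c}\times_SS'$ is an immersion whose image is stable under degeneration. Part 2 follows from (4) by induction on the length.

**Part 3.** Uniqueness of $y$ is Lemma 2.4. By part 2 we may take $S=\operatorname{Spec}k$. A point $x$ lies in $\mathcal P_h$ exactly when it is Θ-closed of type $h$. Otherwise it lies in the image of exactly one $\mathcal K_{h,c}$, and $h=h_y$.

Apply Proposition 4.3 to $(\mathcal X^{\le h},\mathcal P_h)$. The lift of $x$ to $\mathcal K_{h,c}$ is $f_0$, and $\rho(f_0)=x_1$ lies in the closed substack $\mathcal X_1\subset\mathcal Z_{h,c}$. By part 2, the recursion can be continued in $\mathcal X_1$. So (4) follows the algorithm.

For termination, let $A_i\subset H_0$ be the torus generated by $\lambda_0,\dots,\lambda_{i-1}$. We claim that $A_i$ has rank $i$, is central in $L_{i-1}$, and acts trivially on $\mathbb P(V_{i-1})$. This is clear for $i=1$.

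Assume the claim for $i$. Then $A_i$ is central in the stabiliser $H_i\subset L_{i-1}$. It acts trivially on the normal space to $BH_i$, which is a quotient of a tangent space of $\mathbb P(V_{i-1})$. If the algorithm continues, $\lambda_i$ acts on $V_i\ne0$ with weight $1$. So $\lambda_i$ is not a rational cocharacter of $A_i$, and the claim follows for $i+1$. Hence $n\le\operatorname{rank}H_0$.

**Part 1.** By part 3, each point lifts to exactly one $\mathcal S_\alpha$, and the lengths of the labels that occur are bounded. Only finitely many $\mathcal K_{h,c}$ are nonempty. Each is quasi-compact, so it maps to finitely many components of $\mathcal Z_{h,c}$. By induction, finitely many labels of each length occur. Thus finitely many strata are nonempty.

We prove openness and finiteness by induction on the length of $\alpha$. If $\alpha=(h,\infty)$, then $\mathcal X_{\le\alpha}=\mathcal X^{\le h}$, and $\mathcal P_h$ is closed in it. If $\alpha=((h,c),\beta)$, put $\mathcal Z=\mathcal Z_{h,c}$. Then
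$$\mathcal X_{\le\alpha}=(\mathcal X^{\le h})_c\smallsetminus\operatorname{ev}_1\big(\rho^{-1}(\mathcal Z\smallsetminus\mathcal Z_{\le\beta})\big).$$
This is open by Proposition 3.1, and its preimage in $\mathcal K_{h,c}$ is $\rho^{-1}(\mathcal Z_{\le\beta})$. Both maps in
$$\mathcal S_\alpha\to\rho^{-1}(\mathcal Z_{\le\beta})\to\mathcal X_{\le\alpha}\tag{5}$$
are base changes of finite radicial maps.

It remains to show that $\mathcal S_\alpha\to\operatorname{Filt}_{\mathbb Q^\infty}(\mathcal X)$ is an immersion. The map $\mathcal Z\to\mathcal G:=\operatorname{Grad}_{\mathbb Q}(\mathcal X)$ is representable and separated. A lift of a map $\Theta_B\to\mathcal G$ is therefore determined by its restriction to the schematically dense open substack $B$. Applying $\operatorname{Grad}_{\mathbb Q}$ preserves representability and separatedness, since the new fibres are fixed loci in the old ones. So the argument iterates, and
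$$\operatorname{Filt}_{\mathbb Q^\infty}(\mathcal Z)\to\mathcal Z\times_{\mathcal G}\operatorname{Filt}_{\mathbb Q^\infty}(\mathcal G)$$
is a monomorphism.

By (4), (F2) and induction, $\mathcal S_\alpha\to\operatorname{ev}_1^{-1}(\mathcal X_{\le\alpha})$ is a monomorphism. It is finite, because $\mathcal S_\alpha$ is finite over $\mathcal X_{\le\alpha}$ and $\operatorname{ev}_1$ is separated. Hence it is a closed immersion.

**Part 4.** The points of $\mathcal P_h$ are closed in the geometric fibres of $\mathcal X^{\le h}$. By Proposition 3.3, (5) and induction, $\mathcal S_\alpha\to\mathcal X$ is unramified at every point of characteristic zero.

The ramification locus is closed in the noetherian stack $\mathcal S_\alpha$, and its finitely many generic points have positive characteristic. Let $N$ be the product of these characteristics, over all $\alpha$. A finite, radicial, unramified morphism is a closed immersion, which proves part 4. ∎

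## 6. Adequate moduli spaces

For good moduli spaces, and for stacks with suitable local quotient presentations, the results of this section are in [AHH]. We give a direct proof that needs no presentation.

We use the following from [Al, §4]. An adequate moduli space morphism is adequately affine, and this property is stable under base change of algebraic spaces. Over an affine base it means that, for every surjection $\mathcal B\to\mathcal B'$ of quasi-coherent algebras, each global section of $\mathcal B'$ has a positive power that lifts to $\mathcal B$.

Let $R$ be a discrete valuation ring with uniformiser $\varpi$. Let $(A;a,b)$ be either
$$(R[t];\ \varpi,\ t)\qquad\text{or}\qquad(R[s,t]/(st-\varpi);\ s,\ t),$$
where $s$ and $t$ have weights $1$ and $-1$. Put $\mathcal T=[\operatorname{Spec}A/\mathbb G_m]$, and let $\mathcal U\subset\mathcal T$ be the complement of $V(a,b)$.

**Lemma 6.1.** *Let $\mathcal W\to\operatorname{Spec}R$ be adequately affine with affine diagonal. Every $R$-morphism $\mathcal U\to\mathcal W$ extends to $\mathcal T$.*

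*Proof.* Let $g:\mathcal U\to\mathcal W\times_R\mathcal T$ be the graph, and let $\mathcal Y$ be the relative spectrum of $g_*\mathcal O_{\mathcal U}$. It suffices to show that $\mathcal Y\to\mathcal T$ is an isomorphism. We check this after pulling back to $\operatorname{Spec}A$, and we write $U=\operatorname{Spec}A\smallsetminus V(a,b)$. Since the diagonal of $\mathcal W$ is affine, $\mathcal Y|_U=U$.

*Flatness.* Over a smooth affine chart of $\mathcal W_A$, the stack $\mathcal Y$ is $\operatorname{Spec}C$. By construction there is an exact sequence
$$0\to C\to C_a\oplus C_b\to C_{ab}.$$
The last two terms are flat over $A$, because $\mathcal Y|_U=U$. The ring $A$ has global dimension two, so $C$ is flat over $A$.

*Surjectivity.* If the point $V(a,b)$ is not in the image, then $\mathcal Y=U$. The map $\mathcal O_{\mathcal Y}\to\mathcal O_{\mathcal Y}/a\times\mathcal O_{\mathcal Y}/b$ is then a surjection of quasi-coherent algebras on $\mathcal W_A$. By adequacy, the idempotent $(0,1)$ lifts to $\Gamma(U,\mathcal O)=A$. This is impossible, because the curves $V(a)$ and $V(b)$ meet in $\operatorname{Spec}A$.

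*Conclusion.* The diagonal $\mathcal Y\to\mathcal Y\times_A\mathcal Y$ is an affine morphism between flat $A$-stacks, and it is an isomorphism over $U$. Every flat $A$-module $M$ equals $\ker(M_a\oplus M_b\to M_{ab})$. So the diagonal is an isomorphism. Thus $\mathcal Y\to\operatorname{Spec}A$ is a quasi-compact faithfully flat monomorphism, and hence an isomorphism. ∎

**Proof of Corollary B.** Let $\mathcal X\to X$ be the adequate moduli space. Given $x\in\mathcal X(R)$, apply the first case of Lemma 6.1 to $\mathcal X\times_X\operatorname{Spec}R$. This extends every filtration of $x_K$. The extension is unique because $\operatorname{ev}_1$ is separated. So $\mathcal X$ is Θ-reductive.

Now work in a geometric fibre over $X$, and let $y$ be a closed point in the closure of $x$. Choosing a curve in an atlas and passing to a finite extension, we find a discrete valuation ring $R$ over $k$ and an $R$-point with generic fibre $x_K$ and special fibre $y$.

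In the second case of the lemma, $\mathcal U$ consists of two copies of $\operatorname{Spec}R$ glued along $\operatorname{Spec}K$. Glue our $R$-point to the constant point $x_R$, and extend to $\mathcal T$. The restrictions to $s=0$ and $t=0$ are filtrations of $x$ and $y$ with a common limit. Since $y$ is closed, that limit is $y$. Hence $y$ is the Θ-closed degeneration of $x$. ∎

## 7. Proof of Theorem A, part 5

Let $\mathcal X$ be as in [IN], with good moduli space $X$. We may take $S=X$ [IN, Example 2.2.4]. By Corollary B, Θ-closed points are polystable, so their stabilisers are linearly reductive. In positive characteristic, Nagata's theorem shows that $H_0^\circ$ is commutative. The same then holds for all the subgroups $H_i^\circ$. By Proposition 3.3 and (5), we may take $N=1$.

Let $d$ be the maximal stabiliser dimension. We recall two descriptions of the Edidin–Rydh substack $\mathcal X^{\max}$ from [IN, §3.1].

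- A map $B\to\mathcal X$ factors through $\mathcal X^{\max}$ exactly when its inertia has a smooth closed subgroup with connected $d$-dimensional fibres.
- Étale locally near $\mathcal X^{\max}$, one has $\mathcal X=[Y/G]$ with $G$ a Chevalley or diagonalisable group of dimension $d$. Then $\mathcal X^{\max}=[Y^{G_\circ}/G]$, where $G_\circ$ is the reduced identity component.

The recursion of [IN, Theorem 3.5.2] uses the blow-up $\mathcal B$ along $\mathcal X^{\max}$, with exceptional divisor $\mathcal D$. Let $\Sigma_c$ be its Θ-strata and $\mathcal C_c$ their centres. The strata of [IN] are $\mathcal X^{\max}$, the pullbacks to $\Sigma_c\smallsetminus\mathcal D$ of the strata of $\mathcal C_c$, and the strata of the open substack of points that do not degenerate into $\mathcal X^{\max}$.

Let $\rho:\mathcal K_c\to\mathcal Z_c$ be the result of §3 for the pair $(\mathcal X,\mathcal X^{\max})$.

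**Claim.** *We have $\Sigma_c\smallsetminus\mathcal D=\mathcal K_c$. The centre $\mathcal C_c$ is a closed substack of $\mathcal Z_c$, and the associated graded map is $\rho$.*

A family $f/m$ in $\mathcal K_c$ pulls $\mathcal I$ back to exactly $(t^m)$, so it lifts uniquely to $\mathcal B$. Conversely, on a family $f/m$ in $\Sigma_c\smallsetminus\mathcal D$, the map $\mathcal O(-\mathcal D)\to\mathcal O$ is homogeneous of degree $m$ and invertible at $t=1$. So its image is $(t^m)$. The two optimality conditions agree by [IN, Proposition 3.1.2]. The value of the lift at $t=0$ is the projectivised leading term.

By [IN, Theorem 2.6.6 and the proof of Lemma 4.3.2], $\mathcal C_c$ is the semistable locus in a union of components of $\operatorname{Grad}_{\mathbb Q}(\mathcal D)$. On these components the tautological line has weight $1$ and $q=1/c$. Semistability is taken for the shifted form $\langle\mu,\mathcal O(1)\rangle-c(\lambda,\mu)$. Since $\mathcal D$ is closed in $\operatorname{Proj}\operatorname{Sym}(\mathcal I/\mathcal I^2)$, these components are closed in $\mathbb P(\mathcal N)$, and the semistability condition is (2). This proves the claim.

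*Pointwise comparison.* Both constructions commute with base change, so assume $X=\operatorname{Spec}k$. They agree at the closed point. The proof of Lemma 4.2 applies to $\mathcal X^{\max}$, with $E$ the smooth subgroup above. So $\mathcal X^{\max}$ satisfies (∗).

For a non-closed point $x$, Proposition 4.3 and the claim show that the first step of [IN] gives the filtration $f_0$ and the pair $(\dim H_0,c_0)$. The next point $\rho(f_0)$ lies in both closed substacks $\mathcal X_1$ and $\mathcal C_{c_0}$ of $\mathcal Z_{c_0}$. By part 2, our construction gives the same result in either. Induction on the length of our label finishes the comparison.

*Characteristic zero.* A group of dimension $d$ has type $h(n)=\binom{n+d}{d}$. In a local presentation $[Y/G]$ as above, a scheme-valued point lies in $\mathcal P_h$ exactly when its stabiliser contains every infinitesimal neighbourhood of the identity of $G$. This means that it is fixed by $G^\circ$. Hence $\mathcal P_h=\mathcal X^{\max}$ as substacks. The same holds in each $\mathcal X^{\le h}$. By the claim, part 2 and induction on the length, the two recursions give the same substacks. ∎

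In positive or mixed characteristic our stratification can be strictly finer than that of [IN]. For example, it separates off the characteristic $p$ fibre of $B\mu_p$ over $\mathbb Z$.

## 8. Sharpness

**Example 8.1: dimensions of stabilisers do not suffice.** Let $\operatorname{char}k=p>2$ and $G=PGL_2$. Let $V=\mathfrak{sl}_2\oplus\mathfrak{sl}_2\oplus\mathfrak{sl}_2^{(p)}$, where $G$ acts on the last summand through Frobenius. Put
$$\eta=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad e=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad\lambda(t)=\operatorname{diag}(t,1),\qquad q(\lambda)=1.$$
Consider two families in $[V/G]$, with parameter $s\in k$:
$$x_s=(s\eta+e,\ 0,\ \eta),\qquad x'_s=(\eta,\ se,\ e).$$
Each of these points is attracted only by the upper triangular Borel subgroup. So its rational filtrations are the nonnegative multiples of $\lambda$. We have
$$\lambda(t)x_s=(s\eta+te,\ 0,\ \eta),\qquad\lambda(t)x'_s=(\eta,\ ste,\ t^pe).$$
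All the limits have one-dimensional stabilisers.

Let $O=\{A\in\mathfrak{sl}_2:\det A=-1\}$, and let $F$ be the entrywise $p$-th power. The contacts with the orbits of the limits are as follows.

| Point | Orbit of the limit | Contact of $\lambda$ | $c_0$ |
|---|---|---|---|
| $x_s$, $s\neq0$ | $\{(sA,0,F(A)):A\in O\}$ | $p$ | $p^2$ |
| $x_0$ | $0\times0\times O$ | $1$ | $1$ |
| $x'_s$, $s\ne0$ | $O\times0\times0$ | $1$ | $1$ |
| $x'_0$ | $O\times0\times0$ | $p$ | $p^2$ |

In the first row, $A=\eta+(t/s)e$ lies in $O$ and $F(A)-\eta=(t/s)^pe$.

Since $G$ has rank one, the algorithm stops after one step. Replacing types by dimensions gives the two labels $((1,1),(1,\infty))$ and $((1,p^2),(1,\infty))$. Each of the corresponding loci meets the closure of the other. So no ordering of these coarser labels makes them a stratification.

**Example 8.2: the strata need not be immersed.** Take $\mathcal X=[\mathfrak{gl}_p/GL_p]$ and $K=\mathbb F_p(s)$. Let $x\in\mathcal X(K)$ be the companion matrix of $T^p-s$. It has no nonzero proper invariant subspace over $K$, so every sequential filtration defined over $K$ has limit $x$. Over $\bar K$ it is a single Jordan block, whose orbit is not closed.

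An immersed stratum would give $x$ a sequential filtration defined over $K$. Hence no sequential stratification with immersed strata can degenerate every point of this stack to a polystable one.

**Example 8.3: Θ-reductivity cannot simply be dropped.** The stack $[\mathbb P^1/\mathbb G_m]$ has the norm-preserving automorphism given by $z\mapsto z^{-1}$ and inversion on $\mathbb G_m$. It fixes the open point and exchanges the two closed points. So the open point has no canonical degeneration to a Θ-closed point.
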